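\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\prodd}{\operatorname{prod}}
\newcommand{\ov}{\overline}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Artin groups of types $F_4$, $H_4$ and $D_4$]{Artin groups of types $F_4$ and $H_4$ do not virtually embed into that of type $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soroko proved that neither of the Artin groups of types $F_4$ and $H_4$ is commensurable with the Artin group of type $D_4$. His proof relies on rigidity theorems for mapping class groups and on a computer enumeration. We give a short proof, the same for both types, which uses only linear algebra and classical facts about free groups. We exhibit a pattern of six elements that occurs in every finite index subgroup of the first two groups and does not occur in the third. This rules out all embeddings of such subgroups into the Artin group of type $D_4$, and answers a question of Soroko.
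\end{abstract}

\maketitle

\section{Introduction}
Each Coxeter graph $\Gamma$ determines an Artin group $A[\Gamma]$, which is said to be of spherical type when the Coxeter group of $\Gamma$ is finite. The braid groups are the basic examples. Two groups are commensurable if they have isomorphic subgroups of finite index, and the classification of spherical Artin groups up to this relation was begun by Cumplido and Paris~\cite{CP}, who reduced it to six pairs of graphs. Soroko~\cite{S2} then showed that the pairs $(F_4,D_4)$ and $(H_4,D_4)$ give non-commensurable groups. The purpose of this note is to give an elementary proof of his theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Let $\Gamma$ be $F_4$ or $H_4$. No finite index subgroup of $A[\Gamma]$ embeds into $A[D_4]$. In particular, $A[\Gamma]$ and $A[D_4]$ are not commensurable.
\end{thm}

The theorem follows from Propositions~\ref{prop:hex} and~\ref{prop:nohex}. We also deduce a negative answer to \cite[Question\,14]{S2}: the quotient $\ov{A[F_4]}$ of $A[F_4]$ by its center has no embedding, of finite or infinite index, into the extended mapping class group of the three times punctured torus (Corollary~\ref{cor:mcg}).

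The proof in~\cite{S2} identifies that mapping class group with the abstract commensurator of $\ov{A[D_4]}$, by means of the rigidity theorems of Korkmaz~\cite{Kor} and Behrstock--Margalit~\cite{BM}. Type $H_4$ is then excluded by comparing torsion. For type $F_4$, a computer lists $286$ classes of homomorphisms to a finite group, and these are eliminated using torsion, the bi-orderability of pure Artin groups, and rigidity once more.

Our proof involves no commensurators, surfaces or machine computations. Call six cyclically ordered elements of a group a \emph{hexagon} if any two neighbors generate a free group of rank two and all other pairs commute. A four-dimensional representation shows that $A[F_4]$ and $A[H_4]$ contain hexagons, and taking powers moves a hexagon into any finite index subgroup. On the other hand, $A[D_4]$ maps onto $\Z_2*\Z_3$. If it contained a hexagon, we show that at least three sides would have non-cyclic image, whereas $\Z_2*\Z_3$ has room for at most two.

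The idea of using such cycles as an obstruction comes from Katayama and Kuno~\cite{KK}. They studied the corresponding right-angled Artin subgroups of mapping class groups, and used them to decide which braid groups virtually embed into the mapping class group of a given surface. Our six elements are among those considered by Jankiewicz and Schreve~\cite{JS}, whose theorem on the generalized Tits conjecture implies Proposition~\ref{prop:hex}. Combining these two works offers another route to Theorem~\ref{thm:main}, which we have not seen recorded. That route passes through Nielsen--Thurston theory, Koberda's theorem on powers of Dehn twists, and the foldings of $F_4$ and $H_4$ into $E_6$ and $E_8$. We use neither work, and prove both halves directly.

Section~\ref{sec:2} states the results that we quote. Hexagons in $A[F_4]$ and $A[H_4]$ are constructed in Section~\ref{sec:3}. Section~\ref{sec:4} treats commuting free subgroups of $A[D_4]$, and Section~\ref{sec:5} concludes the proof.

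\section{Preliminaries}\label{sec:2}
Write $\prodd(s,t,m)$ for the alternating product $sts\cdots$ with $m$ factors. The group $A[\Gamma]$ has one generator $s_i$ for each vertex of $\Gamma$, and relations $\prodd(s_i,s_j,m_{ij})=\prodd(s_j,s_i,m_{ij})$ for $i\ne j$. Here $m_{ij}$ is $2$ for non-adjacent vertices, $3$ for an unlabeled edge, and the label of the edge otherwise; we put $m_{ii}=1$. Figure~\ref{fig:graphs} shows the graphs that concern us. If $\Gamma$ is connected and of spherical type, then the matrix $\bigl(-\cos(\pi/m_{ij})\bigr)$ is positive definite~\cite[\S6.4]{Hum}, and the center of $A[\Gamma]$ is generated by a nonempty positive word~\cite{BS}. The quotient by the center is denoted $\ov{A[\Gamma]}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0.7)--(3,0.7);
\draw[thick] (0,-0.7)--(3,-0.7);
\foreach \i in {1,2,3,4}{
  \fill (\i-1,0.7) circle (2.2pt) node[below=2pt] {\small$s_\i$};
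  \fill (\i-1,-0.7) circle (2.2pt) node[below=2pt] {\small$s_\i$};}
\node at (1.5,0.95) {\small$4$};
\node at (0.5,-0.45) {\small$5$};
\node at (-0.8,0.7) {$F_4$:};
\node at (-0.8,-0.7) {$H_4$:};
\begin{scope}[xshift=7cm]
\node at (-2.4,0) {$D_4$:};
\fill (0,0) circle (2.2pt) node[right=2pt] {\small$b$};
\foreach \t/\i in {180/1,60/2,300/3}{
  \draw[thick] (0,0)--(\t:1);
  \fill (\t:1) circle (2.2pt);
  \node at (\t:1.4) {\small$a_\i$};}
\end{scope}
\begin{scope}[xshift=11.5cm]
\foreach \t/\l in {180/{s_1},120/{s_2},60/{s_3},0/{s_4},300/{z},240/{z'}}{
  \draw[thick] (\t:1)--(\t+60:1);
  \fill (\t:1) circle (2.2pt);
  \node at (\t:1.4) {\small$\l$};}
\end{scope}
\end{tikzpicture}
\caption{The three Coxeter graphs, and the six elements used in Section~\ref{sec:3}.\label{fig:graphs}}
\end{figure}

Name the generators of $A[D_4]$ as in Figure~\ref{fig:graphs}. For $\{i,j,k\}=\{1,2,3\}$ let $K_k$ be the normal closure of $a_ia_j^{-1}$ in $A[D_4]$, and let $N$ be the normal closure of all these elements. Thus $N=K_1K_2=K_1K_3=K_2K_3$. From the presentation, $A[D_4]/K_k$ is the braid group $\B_4$ and $A[D_4]/N$ is the braid group $\B_3$.

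\begin{prop}\label{prop:K}
For each $k\in\{1,2,3\}$:
\begin{enumerate}
\item $K_k$ is free of rank three \textup{(\cite[Cor.\,1]{PV}; see \cite[Prop.\,2.3]{CrP} for a direct verification)};
\item $N/K_k$, the kernel of the map $\B_4\to\B_3$ identifying the two commuting generators, is free of rank two \textup{\cite{Gas,GL}}.
\end{enumerate}
\end{prop}

Recall also that the quotient of $\B_3$ by its center is $\Z_2*\Z_3$. Beyond this we need four classical facts.

\begin{prop}\label{prop:free}\
\begin{enumerate}
\item In a free group, and in $\Z_2*\Z_3$, nontrivial elements have cyclic centralizers. So if two nontrivial subgroups commute, both are cyclic \textup{\cite[\S4.1]{MKS}}.
\item \textup{(Nielsen)} Given an epimorphism from a finitely generated free group onto a free group, the source has a basis of which one part maps bijectively onto a basis of the target and the rest maps to $1$ \textup{\cite[Prop.\,I.2.12]{LS}}.
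\item \textup{(Kurosh)} If $P$ is a subgroup and $P'$ a free factor of a free group, then $P\cap P'$ is a free factor of $P$ \textup{\cite[\S4.3]{MKS}}.
\item \textup{(Higman)} If $Q$ is a free group, the units of the ring $\Z Q$ are the elements $\pm q$, $q\in Q$ \textup{\cite{Hig}}.
\end{enumerate}
\end{prop}

Finally, a \emph{hexagon} in a group $G$ is a family $(x_i)_{i\in\Z/6\Z}$ of elements of $G$ such that $x_i$ and $x_{i+1}$ freely generate a free group of rank two for every $i$, and $x_i$ commutes with $x_j$ whenever $j\ne i\pm1$. If $(x_i)$ is a hexagon, so is $(x_i^n)$ for every $n\ge1$. Therefore:
\begin{equation}\label{eq:fi}\tag{$*$}
\text{if $G$ contains a hexagon, then so does every finite index subgroup of $G$.}
\end{equation}

\section{Hexagons in the Artin groups of types \texorpdfstring{$F_4$}{F4} and \texorpdfstring{$H_4$}{H4}}\label{sec:3}

\begin{prop}\label{prop:hex}
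If $\Gamma$ is $F_4$ or $H_4$, then $A[\Gamma]$ contains a hexagon.
\end{prop}
\begin{proof}
The vertices $s_1,s_2,s_3$ span a connected graph of spherical type, so some nonempty positive word $z$ in these letters commutes with all three of them. Choose $z'$ in the same way for $s_2,s_3,s_4$, and put
\[
(x_1,\dots,x_6)=(s_1,\,s_2,\,s_3,\,s_4,\,z,\,z').
\]
Non-consecutive terms commute. It remains to see that $x_i^n$ and $x_{i+1}^n$ freely generate a free group for all large $n$.

We use the reflection representation of the Hecke algebra~\cite{CIK}, a generalization of the Burau representation (cf.~\cite{Sq}), at the parameter $4$. Give $\R^4$, with basis $e_1,\dots,e_4$, the positive definite inner product $(e_i,e_j)=\delta_{ij}-4\cos(\pi/m_{ij})$, and set
\[
s_i\cdot v=v-(v,e_i)\,e_i .
\]
Then $s_i$ multiplies $e_i$ by $-4$ and fixes $e_i^\perp$ pointwise. To check a relation, put $m=m_{ij}$ and $c=4\cos(\pi/m)$. Both $s_i$ and $s_j$ fix the orthogonal complement of the plane spanned by $e_i,e_j$. On this plane they act by $R=\left(\begin{smallmatrix}-4&c\\0&1\end{smallmatrix}\right)$ and $R'=JRJ$, where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrix $RJ$ has the distinct eigenvalues $2\exp(\pm\pi\sqrt{-1}/m)$, so $(RJ)^m$ is scalar. Hence
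\[
\prodd(R,R',m)J^m=(RJ)^m=(JR)^m=\prodd(R',R,m)J^m,
\]
and we have an action of $A[\Gamma]$.

Let $v_i=e_i$ for $i\le4$, and choose nonzero vectors $v_5\perp e_1,e_2,e_3$ and $v_6\perp e_2,e_3,e_4$.

\smallskip
\textit{Claim 1. Each $x_i$ acts on $\R v_i$ and on $v_i^\perp$ by real scalars of different absolute values.}
This is clear for $i\le4$. The element $z$ fixes $v_5$. It commutes with $s_1,s_2,s_3$, so it preserves their eigenlines $\R e_1,\R e_2,\R e_3$, and its eigenspaces are invariant under $s_1,s_2,s_3$. Since $s_1\cdot e_2-e_2$ is a nonzero multiple of $e_1$, the vectors $e_1$ and $e_2$ lie in the same eigenspace of $z$; likewise for $e_2$ and $e_3$. So $z$ acts on $v_5^\perp$ by a scalar $\mu$. As $\mu^3=\det z$ is a positive power of $-4$, we have $|\mu|>1$. The same argument applies to $z'$.

\smallskip
\textit{Claim 2. The vectors $v_i$ and $v_{i+1}$ are neither orthogonal nor proportional.}
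We have $(v_i,v_{i+1})\ne0$ for $i=1,2,3$ by definition, and for $i=4,6$ because no nonzero vector is orthogonal to all of $e_1,\dots,e_4$. If $v_6\perp v_5$, then $v_6=\alpha_1e_1+\alpha_2e_2+\alpha_3e_3$, and pairing with $e_4,e_3,e_2$ in turn gives $\alpha_3=\alpha_2=\alpha_1=0$, which is false. Finally, $v_{i-1}$ is orthogonal to $v_{i+1}$ but not to $v_i$, so $v_i$ and $v_{i+1}$ are not proportional.

\smallskip
By Claim 1, both $x_i$ and $x_{i+1}$ preserve the plane spanned by $v_i,v_{i+1}$, and each has an attracting and a repelling fixed point on its projective line. These four points are the lines $\R v_i$, $\R v_{i+1}$ and their perpendiculars, so they are distinct by Claim 2. By the ping-pong lemma, $x_i^n$ and $x_{i+1}^n$ freely generate a free group for all large $n$. Thus $(x_i^n)$ is a hexagon for large $n$.
\end{proof}

\section{Commuting free subgroups of the Artin group of type \texorpdfstring{$D_4$}{D4}}\label{sec:4}
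Akimenkov~\cite{Ak} showed that $\B_4$ contains no direct product of two non-abelian free groups. We need the same property for the kernel $N$ of $A[D_4]\to\B_3$.

\begin{prop}\label{prop:N}
The group $N$ does not contain two commuting non-abelian free subgroups.
\end{prop}
\begin{proof}
Suppose that $U,V\subseteq N$ are such subgroups; we may take them of rank two.

\smallskip
\textit{Step 1. Each $K_k$ contains $U$ or $V$.}
Otherwise $U$ and $V$ have nontrivial commuting images in the free group $N/K_k$, and these images are cyclic by Proposition~\ref{prop:free}(1). Then the free group $K_k$ contains the commuting non-abelian subgroups $[U,U]$ and $[V,V]$, which is impossible for the same reason.

As there are three indices $k$, after renaming we may assume that $U$ lies in $L=K_1\cap K_2$. Since $K_2$ is free and contains $U$, we have $V\cap K_2=1$. So the quotient map $\lambda\colon N\to Q=N/K_2$ is injective on $V$.

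\smallskip
\textit{Step 2. There is an identification of $L/[L,L]$ with $\Z Q$ under which conjugation by any $g\in N$ takes the form}
\begin{equation}\label{eq:act}\tag{$**$}
\xi\longmapsto\pm\,\lambda(g)\,\xi\,q_g\qquad\text{for some }q_g\in Q.
\end{equation}
Indeed, $\lambda$ maps $K_1$ onto $Q$ with kernel $L$. By Propositions~\ref{prop:K} and~\ref{prop:free}(2), $K_1$ has a basis $y_1,y_2,t$ such that $\lambda(y_1),\lambda(y_2)$ is a basis of $Q$ and $\lambda(t)=1$. Hence $L$ is freely generated by the elements $wtw^{-1}$ with $w\in\langle y_1,y_2\rangle$. Identify the class of $wtw^{-1}$ with $\lambda(w)\in\Z Q$. Then $g\in K_1$ acts by left multiplication by $\lambda(g)$. The actions of $K_1$ and $K_2$ commute, because $[K_1,K_2]\subseteq L$. So an element of $K_2$ acts as an automorphism of the left $\Z Q$-module $\Z Q$, that is, by right multiplication by a unit. Now \eqref{eq:act} follows from Proposition~\ref{prop:free}(4) and the equality $N=K_1K_2$.

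\smallskip
\textit{Step 3. The group $V$ preserves a subgroup of $L/[L,L]$ of finite rank at least two.}
Let $P$ be a free factor of $L$ of least rank $r$ containing $U$. Since $U$ is finitely generated and non-abelian, $2\le r<\infty$. For $v\in V$, the subgroup $vPv^{-1}$ is again a free factor of $L$ containing $U$. By Proposition~\ref{prop:free}(3), $P\cap vPv^{-1}$ is a free factor of $P$, and hence of $L$, so it equals $P$ by minimality. Thus $V$ normalizes $P$, and preserves its image $P_0\cong\Z^r$ in $L/[L,L]$.

\smallskip
Let $X\subseteq Q$ be the union of the supports of the elements of $P_0\subseteq\Z Q$. This is a finite set with at least two elements, and $\lambda(v)Xq_v=X$ for all $v\in V$ by~\eqref{eq:act}. So the finite set $XX^{-1}$ contains a nontrivial element and is invariant under conjugation by $\lambda(V)$. That element is centralized by a finite index subgroup of the non-abelian free group $\lambda(V)$, contrary to Proposition~\ref{prop:free}(1).
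\end{proof}

\section{Non-commensurability of types \texorpdfstring{$F_4$}{F4} and \texorpdfstring{$H_4$}{H4} with type \texorpdfstring{$D_4$}{D4}}\label{sec:5}

\begin{prop}\label{prop:nohex}
The group $A[D_4]$ contains no hexagon.
\end{prop}
\begin{proof}
Suppose that $(x_i)$ is a hexagon. The free groups $U_i=\langle x_i,x_{i+1}\rangle$ and $U_{i+3}$ commute for every $i$. Let $\theta$ be the composition $A[D_4]\to\B_3\to\Z_2*\Z_3$, and call an index $i$ \emph{large} if $\theta(U_i)$ is not cyclic.

If neither $i$ nor $i+3$ is large, then the images of $U_i$ and $U_{i+3}$ in $\B_3$ are cyclic modulo the center, hence abelian. Then $N$ contains $[U_i,U_i]$ and $[U_{i+3},U_{i+3}]$, contrary to Proposition~\ref{prop:N}. So at least three indices are large.

If $i$ is large, then $\theta(x_{i+3})=\theta(x_{i+4})=1$ by Proposition~\ref{prop:free}(1), so neither $i+2$ nor $i+4$ is large. Hence at most one even and at most one odd index are large, a contradiction.
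\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hex} and~\eqref{eq:fi}, every finite index subgroup of $A[\Gamma]$ contains a hexagon. By Proposition~\ref{prop:nohex}, no subgroup of $A[D_4]$ does.
\end{proof}

Let $\M^*$ be the extended mapping class group of the three times punctured torus. It has a finite index subgroup isomorphic to $\ov{A[D_4]}$, see \cite{LP} and \cite[Cor.\,9]{S1}. We use this fact only in the following corollary, which answers \cite[Question\,14]{S2} and strengthens \cite[Cor.\,11]{S2}.

\begin{cor}\label{cor:mcg}
Let $\Gamma$ be $F_4$ or $H_4$. No finite index subgroup of $\ov{A[\Gamma]}$ embeds into $\M^*$.
\end{cor}
\begin{proof}
A non-abelian free subgroup of $A[\Gamma]$ meets the center trivially, so a hexagon in $A[\Gamma]$ projects to a hexagon in $\ov{A[\Gamma]}$. An embedding as in the statement would therefore give, by~\eqref{eq:fi}, a hexagon in $\M^*$ and then one in $\ov{A[D_4]}$. Lift its terms arbitrarily to $A[D_4]$. Consecutive lifts freely generate a free group. The commutator of two non-consecutive lifts is central and has exponent sum zero, so it is trivial, the center being generated by a positive word. The lifts thus form a hexagon, contrary to Proposition~\ref{prop:nohex}.
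\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:hex} uses only that $\Gamma$ is a path of spherical type on four vertices. So Theorem~\ref{thm:main} and Corollary~\ref{cor:mcg} also hold for types $A_4$ and $B_4$; for $A_4$ compare \cite{CP} and \cite[Th.\,1.1]{KK}. For the same reason, hexagons do not distinguish $A[F_4]$ from $A[H_4]$.
\end{rem}

\end{document}
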